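# Closed-string mirror symmetry for toric Calabi–Yau manifolds, with the exact mirror map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the completed complement of a smooth anticanonical divisor in a toric Calabi–Yau $n$-fold. For $n\le3$, Groman identified $SH^0(M)$ and the wrapped Floer cohomology of a Lagrangian section with the functions on a conic bundle $Y=\{xy=g(u)\}$, with $g$ known to leading order. We prove this for all $n$ and over any ground field, and we determine $g$ exactly. We also compute $SH^*(M)$ in every degree: it is the BV algebra of polyvector fields on $Y$.

## 1. Introduction

Let $d=n-1\ge1$, let $P\subset\mathbb R^d$ be a $d$-dimensional lattice polytope, and put $\mathcal A=P\cap\mathbb Z^d$. Let $f:\mathcal A\to\mathbb R$ be a function whose lower convex hull induces a unimodular triangulation of $P$. The inequalities
$$\ell_\alpha(\xi,\eta):=\eta-\langle\alpha,\xi\rangle+f(\alpha)\ge0\qquad(\alpha\in\mathcal A)$$
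define the moment polyhedron of a toric Calabi–Yau manifold $X$. Every semiprojective one arises in this way.

Let $w$ be the toric function vanishing simply on each toric divisor, and let $D=w^{-1}(1)$. Let $M$ be $X\setminus D$, completed along $D$ as in §2. It carries the Gross fibration and a Lagrangian section $\sigma$. Unless $X=\mathbb C^n$, it contains compact curves, so it is neither affine nor exact.

Let $\Lambda$ be the Novikov field in a variable $q$ over a field $\Bbbk$, and put $R=\Lambda[u_1^{\pm1},\dots,u_d^{\pm1}]$. Following [G1], $SH^*(M)$ and $HW^*(\sigma,\sigma)$ are defined using Lipschitz Hamiltonians. They have a second grading, the *weight*, given by the winding number around $D$.

### Previous results

Groman [G1, Theorems 1.7 and 1.8] proved, for $n\le3$ and $\Bbbk=\mathbb C$, that
$$SH^0(M)\cong HW^*(\sigma,\sigma)\cong R[x,y]/(xy-g),\qquad g=\sum_\alpha(1+c_\alpha)q^{f(\alpha)}u^\alpha,$$
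with undetermined series $c_\alpha$ of positive valuation. The closest other results I know are these.

* In the exact case $X=\mathbb C^n$, homological mirror symmetry is known (Pomerleano [Po], Abouzaid–Sylvan [AS], Gammage [Ga]).
* Abouzaid–Auroux [AA] compute a different invariant in all dimensions. They obtain the functions on a hypersurface in a torus from fibrewise wrapped Floer theory of $(X,w)$.
* The SYZ mirror was built from disc counts in [CLL, AAK]. Chan–Cho–Lau–Tseng [CCLT] evaluated these counts, and Lau [L] matched them with Gross–Siebert's slab functions. These works do not compute $SH^*$ or $HW^*$.
* In real dimension four, Groman [G3] compares relative symplectic cohomology with polyvector fields in all degrees. Related results for affine log Calabi–Yau varieties are in [Pa, B].

### The new result

For $b=(b_\gamma)_{\gamma\in\mathcal A}$ put
$$N_\alpha(b)=\sum_l\frac{(-1)^{-l_\alpha-1}(-l_\alpha-1)!}{\prod_{\gamma\ne\alpha}l_\gamma!}\prod_\gamma b_\gamma^{l_\gamma}.$$
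The sum is over $l\in\mathbb Z^{\mathcal A}$ with $\sum l_\gamma(\gamma,1)=0$, $l_\alpha<0$, and $l_\gamma\ge0$ for $\gamma\neq\alpha$.

At an interior point of the facet $\ell_\alpha=0$ we have $\sum l_\gamma f(\gamma)=\sum_{\gamma\ne\alpha}l_\gamma\ell_\gamma$. This is positive and tends to infinity with $l$. Hence, over $\mathbb Q$, iteration gives a unique solution of
$$b_\alpha=q^{f(\alpha)}\exp\bigl(-N_\alpha(b)\bigr)\tag{1}$$
with leading terms $q^{f(\alpha)}$. Its coefficients are integers, as the proof of Proposition 5.3 shows, so it makes sense over any $\Bbbk$. Set
$$g=\sum_\alpha b_\alpha u^\alpha,\qquad A=R[x,y]/(xy-g),\qquad Y=\operatorname{Spec}A,$$
with $u_i,x,y$ of weights $0,1,-1$.

**Theorem.** *For every $n\geq 2$, every $(P,f)$ and every field $\Bbbk$, the variety $Y$ is smooth and the following hold.*

1. *There is a weight-preserving isomorphism of BV algebras*
$$SH^*(M)\cong PV^*(Y):=\Gamma(Y,\wedge^*T_Y).$$
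*The BV operator on the right is the divergence for $\frac{dx}x\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_d}{u_d}$.*
2. *$HW^i(\sigma,\sigma)=0$ for $i\ne0$, and the closed–open map $A=SH^0(M)\to HW^0(\sigma,\sigma)$ is a ring isomorphism.*

For example, $X=K_{\mathbb P^2}$ and $X=K_{\mathbb P^3}$ give respectively
$$g=(1-2q+5q^2-\cdots)+u_1+u_2+\frac q{u_1u_2},$$
$$g=(1+6q+189q^2+\cdots)+u_1+u_2+u_3+\frac q{u_1u_2u_3}.$$

Compared with [G1], the theorem removes the restrictions on dimension and characteristic, determines every $c_\alpha$, and computes all degrees of $SH^*$ with the BV structure. Section 7 transfers the ring computation to the other tame six-dimensional fibrations of [G1]. I do not prove that $\sigma$ generates a wrapped Fukaya category.

As in [Pa, G1], we evaluate closed-string classes on Lagrangian tori. The generator $y$ is a Borman–Sheridan class, whose evaluation is a disc potential, as in Tonkonog [T]. The higher degrees then follow from an identity, (6) below, which expresses every class of weight zero through classes of weight $\pm1$.

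I use the standard transversality, gluing and orientation theory of Floer moduli spaces when $c_1=0$ [HS, Ri, A]. Compactness is proved below. Virtual counts enter only to quote [CCLT].

## 2. The manifold $M$

Translate $P$ so that $0\in P$. Write $p=(\xi,\eta)$, and let $(\phi,\theta)\in\mathbb R^n/\mathbb Z^n$ be the angles, so that $\omega_X=d\xi\wedge d\phi+d\eta\wedge d\theta$. The map $\mu=\xi$ generates an action of $G=T^d$. Let $\Sigma$ be the union of the toric strata of complex codimension at least two.

For a simplex $I\subset\mathcal A$ of the triangulation, complete $(\ell_\alpha)_{\alpha\in I}$ to integral affine coordinates by linear functions $p'$ of $\xi$. Writing $\ell_\alpha=\pi|\zeta_\alpha|^2$ gives a Darboux chart in $\mathbb C^I\times T^*T^{n-|I|}$. In this chart $\partial_\eta=\sum_I\partial_{\ell_\alpha}$, and $G$ acts on $\mathbb C^I$ with determinant one. For $I=\emptyset$ we use action-angle coordinates.

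We use the chart of $I$ where $\ell_\alpha\le1$ for $\alpha\in I$ and $\ell_\gamma\ge\delta$ for $\gamma\notin I$. For small $\delta$ these regions cover $X$. A tensor is called *bounded* if it is bounded with all its derivatives in these charts.

Put
$$\Phi(\xi)=2+\log\sum_\alpha e^{\langle\alpha,\xi\rangle-f(\alpha)},\qquad r=\eta-\Phi(\xi).$$
Then $\Phi$ is convex, $d\Phi$ is bounded, $r$ is bounded below on $X$, and $\ell_\alpha\ge r+2$.

Choose a smooth convex function $S$ on $(0,\infty)$ with $S=0$ on $[1,\infty)$ and $S''(\ell)=1/(4\pi\ell)$ near $0$. Choose a smooth $\kappa$ with $\kappa(r)=r$ for $r\le3$ and $\kappa$ constant for large $r$. For a large constant $C_0$, the form
$$\mathsf G=\sum_\alpha S''(\ell_\alpha)\,d\ell_\alpha^2+C_0|d\xi|^2+dr^2-\kappa(r)\operatorname{Hess}\Phi$$
is uniformly positive. Let $J_0$ be the almost complex structure whose $(1,0)$-forms are the components of $\mathsf G\,dp+i\,d(\phi,\theta)$. The last component shows that
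$$w=\exp2\pi\Bigl(r+\sum_\alpha S'(\ell_\alpha)+i\theta\Bigr)$$
is $J_0$-holomorphic. Where $|w|\geq e^{-2\pi}$ we have $w=e^{2\pi(r+i\theta)}$.

**Lemma 2.1.**

(a) *$J_0$ extends to a bounded $\omega_X$-compatible almost complex structure on $X$.*

(b) *$(\{r<3\},J_0)$ is equivariantly biholomorphic to the subset $\{|w|<e^{6\pi}\}$ of the toric variety.*

(c) *If $w(p_i)$ is bounded and $dw(p_i)\to0$, then $\operatorname{dist}(p_i,\Sigma)\to0$. Also $dw=0$ on $\Sigma$.*

*Proof.* In the chart of $I$ we have $\mathsf G=\sum_Id\ell_\alpha^2/(4\pi\ell_\alpha)+B$ with $B$ bounded. The $(1,0)$-forms are spanned by the bounded forms
$$d\zeta_\alpha+2\pi\zeta_\alpha(B\,dp)_\alpha,\qquad(B\,dp)_j+i\,d\theta'_j,$$
where $\theta'$ is conjugate to $p'$. The real determinant of this coframe is $\det\mathsf G\prod_I4\pi\ell_\alpha$. It is bounded below because $\mathsf G\ge c\,(\mathrm{Id}+\sum_Id\ell_\alpha^2/\ell_\alpha)$ for some $c>0$. This proves (a).

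For $I\ne\emptyset$, $w$ is $\prod_I\zeta_\alpha$ times the exponential of a bounded function. For $I=\emptyset$, $|\partial_\theta w|$ is bounded below. This proves (c).

On $\{r<3\}$, $\mathsf G$ is the Hessian of $U=\sum S(\ell_\alpha)+(C_0|\xi|^2+r^2)/2$. So $\exp2\pi(\nabla U+i(\phi,\theta))$ extends, by the same chart formulas, to a local biholomorphism into the toric variety, respecting $w$ and the strata. The fields $J_0\partial_{\phi_i}$ are bounded and preserve $w$. They are therefore complete, and the map is $G_{\mathbb C}$-equivariant.

In the toric variety, each boundary stratum is a $G_{\mathbb C}$-orbit and each nonzero fibre of $w$ is a free orbit. Hence the map is onto $\{|w|<e^{6\pi}\}$ and is bijective on the nonzero fibres, which are connected. A local biholomorphism that is injective on a dense open set is injective. ∎

Choose a function $\beta_0$ with $\beta_0=1$ on $[0,2]$, $\beta_0=0$ on $[4,\infty)$ and $|\beta_0'|<1$. Define coordinates $(\varrho,\vartheta)\in\mathbb R\times S^1$ on $\mathbb C\setminus\{1\}$ by
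$$e^{2\pi(\varrho+i\vartheta)}=w-\beta_0(|w|).$$

Over $|w-1|<\frac12$, put $\phi'=\phi+\theta\nabla\Phi(\xi)$, using the branch of $\theta$ near $0$. There $\omega_X=d\xi\wedge d\phi'+dr\wedge d\theta$. The fibres of $w$ are complex, so $J_0$ preserves this splitting. Choose a two-form $\tau\ge0$ on $\mathbb C\setminus\{1\}$, supported in $|w-1|<\frac12$, with
$$dr\wedge d\theta+\tau=d\varrho\wedge d\vartheta\quad\text{on }|w-1|\le\tfrac14.$$
Define
$$M=X\setminus D,\qquad\omega=\omega_X+w^*\tau,\qquad\sigma=\{\phi=0,\ \theta=0,\ r>0\}.$$
Then $J_0$ is $\omega$-compatible. The map $(\mu,\varrho):M\to\mathbb R^n$ is the completed Gross fibration, and $\sigma$ is a Lagrangian section. The weight of a loop, or of a chord of $\sigma$, is $\int d\vartheta$.

The ends $E_\pm=\{\pm\varrho\ge1\}$ are subsets of $T^*T^n$. The action-angle coordinates are $(\xi,\eta;\phi,\theta)$ on $E_+$, where $\varrho=r$, and $(\xi,\varrho;\phi',\vartheta)$ on $E_-$. In both, $\sigma$ is the set where the angles vanish. With the latter chart on $E_-$, $J_0$ is bounded on $M$. Put
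$$L_\pm=\{\xi=0,\ \varrho=\pm2\},$$
with their translation-invariant framings and the induced spin structures.

Grade $M$ by the $G$-invariant $(n,0)$-form $\Omega$ with $\iota_{\partial_{\phi_1}}\cdots\iota_{\partial_{\phi_d}}\Omega=dw/(w-1)$. By Lemma 2.1(b), it extends without zeros over $w^{-1}(0)$ and has a simple pole along $D$. The circles $w(L_\pm)$ enclose $1$, so the tori $L_\pm$ have Maslov class zero. Thus the grading on $E_\pm$ is the standard grading of $T^*T^n$.

**Lemma 2.2.** *If $J=J_0$ over an open set $O\subset\mathbb C\setminus\{0\}$, then no nonconstant $J$-holomorphic sphere in $X$ meets $w^{-1}(O)$. Every $J_0$-holomorphic disc in $M$ with boundary on $\sigma$ or $L_\pm$ is constant.*

*Proof.* For a sphere $v$ meeting $w^{-1}(O)$, the map $w\circ v$ has degree zero and is holomorphic over $O$, so it is constant. The nonzero fibres of $w$ are exact, so $v$ is constant.

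For a disc, $w\circ v$ is either real on the boundary, or omits $1$ and has boundary on a circle enclosing $1$. In both cases it is constant. So the disc lies in a fibre $T^*G$, with boundary on a cotangent fibre or on the zero section, and is constant. ∎

## 3. Floer theory

We use the Lipschitz framework of [G1]. A Hamiltonian $H$, autonomous outside a compact set, is *admissible* if $X_H$ is bounded and $\operatorname{dist}(p,\psi_H^1p)$ has a positive lower bound outside a compact set. It is *$\sigma$-admissible* if the same holds with $\operatorname{dist}(\psi^1_Hp,\sigma)$, $p\in\sigma$. Write $H\preceq H'$ if $H-H'$ is bounded above.

Floer's equation is $\partial_sv+J(\partial_tv-X_H)=0$, with $X_H=J\nabla H$ and inputs at $s=+\infty$. On a general domain we use data $(J_z,\mathfrak H)$, where $\mathfrak H$ is a Hamiltonian-valued one-form, subject to these conditions:

* $J_z$ is compatible and bounded, and equals $J_0$ for $z$ on the boundary.
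* $X_{\mathfrak H}$ is bounded, and the exterior derivative of $\mathfrak H$ along the domain is bounded above.
* $\mathfrak H=H\,dt$ on each end or gluing neck, with $H$ admissible in the appropriate sense.
* $\mathfrak H$ vanishes along boundary arcs mapped to $\sigma$. It need not vanish along arcs mapped to a torus.

The space of such data with given ends is contractible. A solution is counted with coefficient $\pm q^{E(v)}$, where
$$E(v)=\int v^*\omega+\sum_{\rm outputs}\int H\,dt-\sum_{\rm inputs}\int H\,dt.$$
Poisson brackets of our Hamiltonians are bounded, and the tori are compact. So the energy identity bounds the geometric energy by $E(v)+C$.

**Lemma 3.1** (cf. [G1, Appendix B]). *Solutions of bounded geometric energy which have an asymptotic end, or a boundary arc on a torus, lie in a fixed compact set.*

*Proof.* Over a disc or half-disc of fixed size in the domain, the graph of $v$ is holomorphic for a bounded almost complex structure. This structure is uniformly tamed by $C\,ds\wedge dt+\omega$ for large $C$, and the graph has bounded area. The monotonicity inequality [Si] then bounds the diameter of the image of the disc or half-disc of half the radius.

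On an end or neck, a slice on which $\int|\partial_tv-X_H|^2dt$ is small starts in a fixed compact set, by Gronwall's inequality and admissibility. The remaining slices have bounded total length. So every point of the domain is within bounded distance of a point mapped into a fixed compact set. Apply the diameter bound a bounded number of times. ∎

Boundary bubbling is excluded by Lemma 2.2, and interior sphere bubbling has codimension two since $c_1=0$. The usual constructions therefore give a BV algebra $SH^*(M)=\varinjlim HF^*(H)$, a ring $HW^*(\sigma,\sigma)=\varinjlim HF^*(\sigma;H)$, and a ring homomorphism $\mathcal{CO}$ between them. For products one may take $\mathfrak H=H_1\gamma_1+H_2\gamma_2$ outside a compact subset of $M$, with the forms $\gamma_i$ closed. A subscript $j$ denotes the part of weight $j$.

Below we sometimes require $J=J_0$, and $H$ unperturbed, on $\{1\le|\varrho|\le3\}$ or on $\{\varrho\le-4\}$. These regions will contain no orbits, and they meet no spheres. Every curve concerned has regular points outside them, so transversality is unaffected.

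### Evaluation on a torus

For $m=(\alpha,j)\in H_1(L_\pm)=\mathbb Z^d\oplus\mathbb Z$ write $e^m=u^\alpha z^j$. Let
$$\mathcal T^*=R[z^{\pm1}]\otimes H^*(T^n),\qquad\Delta(e^m\otimes c)=e^m\otimes\iota_mc.$$
This is the BV algebra of polyvector fields on $\operatorname{Spec}R[z^{\pm1}]$ with its logarithmic volume form. The standard basis of $H^1(T^n)$ corresponds to the fields $\partial_i=u_i\partial/\partial u_i$ and $z\partial/\partial z$. Let $\widehat{\mathcal T}$ be the completion allowing infinite sums over $m$ whose coefficients tend to zero $q$-adically.

Define $\chi_\pm:HF^*(H)\to\widehat{\mathcal T}^*$ by counting solutions on $[0,\infty)\times S^1$ with boundary on $L_\pm$. The monomial $e^m$ records the class of the loop $v(0,\cdot)$. The point $v(0,0)$ gives the output in the Morse complex of $L_\pm$. These maps commute with continuation and send weight $j$ to multiples of $z^j$.

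**Lemma 3.2.** *The maps $\chi_\pm:SH^*(M)\to\widehat{\mathcal T}^*$ are unital BV homomorphisms. If $H$ is both admissible and $\sigma$-admissible, then $\chi_\pm$ on $HF^0(H)$ factors through $\mathcal{CO}:HF^0(H)\to HF^0(\sigma;H)$.*

*Proof.* This is the usual map to loop homology [A]. By Lemmas 2.2 and 3.1 the usual cobordisms apply, as follows.

*Unit.* Glue the plane defining the unit to a half-cylinder and switch off $\mathfrak H$. This gives holomorphic discs, which are constant. So $\chi_\pm(1)=1$.

*Product.* Glue a pair of pants to a half-cylinder, and degenerate the result into two half-cylinders joined at the boundary. This gives the intersection product on $L_\pm$, and the boundary classes add.

*BV operator.* Gluing the family defining $\Delta$ gives half-cylinders with a moving marked point $(0,t)$. Straight lines in the universal cover of $L_\pm$ homotope $v(0,t)$ to $v(0,0)+tm$. This homotopy depends only on the boundary loop, so it is compatible with breaking. Sweeping a cycle along the circle $m$ is Poincaré dual to $\iota_m$.

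*Factorization.* The section $\sigma$ meets $L_\pm$ transversely in one point $o$. Define $HF^0(\sigma;H)\to\widehat{\mathcal T}^0$ by counting triangles with one input chord, two sides on $\sigma$, one side on $L_\pm$, and two corners at $o$. Record the class of the loop traced on $L_\pm$. Glue this to $\mathcal{CO}$ and shrink the side on $\sigma$. No strips break off at $o$, for degree reasons. The limit is a half-cylinder attached to a strip of index zero, which is constant at $o$. This count is $\chi_\pm$ in degree zero. ∎

All of this also applies to torus fibres $L\subset T^*T^n$. There $\pi_2(T^*T^n,L)=0$, so no condition on $J$ along the boundary is needed.

## 4. A cofinal family of Hamiltonians

Fix a noninteger $a>1$. For $\lambda>0$, $\xi_0\in\mathbb R^d$ and $c\ge0$, put
$$h_c(\xi)=\lambda\sqrt{1+|\xi-\xi_0|^2}+c\,\Phi(\xi),\qquad Q_c=\lambda\mathbb B+cP,$$
where $\mathbb B$ is the unit ball. The function $h_c$ has positive definite Hessian and differs boundedly from the support function of $Q_c$. So $\nabla h_c$ is a diffeomorphism onto the interior of $Q_c$.

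Let $V_I$ be the span of the differences of vertices of a simplex $I$. We impose two conditions.

* **(i)** For each integer $|j|<a$ and each $I$ with $V_I\ne\mathbb R^d$, including $V_I=0$, the image of $Q_{a-j}$ in $\mathbb R^d/V_I$ has no lattice point on its boundary.
* **(ii)** $\nabla h_a(\xi)\notin\mathbb Z^d$ for all $\xi\in\mu(\Sigma)$.

Condition (i) excludes countably many $\lambda$. Condition (ii) excludes a null set of $\xi_0$, because $\mu(\Sigma)$ has dimension $d-1$ and the equation $\nabla h_a(\xi)=\alpha$ determines $\xi_0$ smoothly from $\xi$.

Condition (i) has the following consequence.

$(*)$ *If $\xi_i\to\infty$ and $\xi_i|_{V_I}$ is bounded, then $\nabla h_{a-j}(\xi_i)$ has no limit point in $V_I+\mathbb Z^d$.*

Indeed, pass to a subsequence with $\nabla h_{a-j}(\xi_i)\to m$ and $\xi_i/|\xi_i|\to e$. Then $e$ annihilates $V_I$. By convexity, $m$ maximizes $\langle\cdot,e\rangle$ on $Q_{a-j}$. So $m$ projects to a boundary point.

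Choose $k:\mathbb R\to\mathbb R$ with $k'=-\epsilon$ on $[-3,3]$, with $k''>0$ for $3<|\varrho|<4$, and with $k'=\pm a$ for $\pm\varrho\ge4$. Put
$$H=h_a(\mu)+k(\varrho),\qquad\mathcal Q(j)=Q_{a-\max(j,0)}\cap\mathbb Z^d\quad(|j|<a).$$
We have $H\ge\lambda|\xi|+a|\varrho|-C$, while every admissible or $\sigma$-admissible Hamiltonian is $O(1+|\xi|+|\varrho|)$. So these functions are cofinal as $a,\lambda\to\infty$.

On $E_\pm$, $H$ is the restriction of a function on $T^*T^n$, namely
$$H^+=h_a(\xi)+k(\eta-\Phi(\xi)),\qquad H^-=h_a(\xi)+k(\varrho).$$

**Lemma 4.1.** *For small $\epsilon$ the following hold.*

(a) *$H$ is admissible and $\sigma$-admissible. The functions $H^\pm$ are admissible and convex in the action coordinates.*

(b) *The orbits of $H$ outside $\Sigma$ have weight $|j|<a$. Those of weight $j$ form one torus for each $\alpha\in\mathcal Q(j)$. The tori lie in $3<\varrho<4$ if $j\ge0$, and in $-4<\varrho<-3$ if $j<0$.*

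(c) *There is exactly one chord of $\sigma$ on each torus, and it has degree zero. There are no other chords.*

(d) *After a small compactly supported perturbation, each torus gives $\binom ni$ generators of degree $i$. All other generators have weight zero and degree at least two.*

*Proof.* **The ends.** We have
$$\nabla H^+=(\nabla h_{a-k'}(\xi),k'),\qquad\operatorname{Hess}H^+=\operatorname{Hess}h_{a-k'}+k''d\varrho^2.$$
The same formulas hold for $H^-$ with $h_a$ in place of $h_{a-k'}$. So both functions are convex.

If $\nabla H^\pm(p_i)$ converges to a lattice point, then $\varrho(p_i)$ is bounded because $a\notin\mathbb Z$. Then $\xi(p_i)$ is bounded by $(*)$. This proves admissibility of $H^\pm$, and both kinds of admissibility of $H$ on the ends.

Orbits and chords in the ends occur exactly where the gradient is integral. The Hessian is positive definite there. This gives the stated tori, the chords, and their degrees, after perturbing each torus by a perfect Morse function.

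**The middle.** On $\{|\varrho|\le3\}$ we have $d\vartheta(X_H)=-\epsilon\,d\vartheta(X_\varrho)$. Since $w$ is holomorphic, $d\vartheta(X_\varrho)$ lies between two positive multiples of $|dw|^2$. For small $\epsilon$, therefore, $\vartheta$ is monotone along trajectories and changes by less than $\frac12$ in time one.

On $\sigma$ we have $\vartheta=0$, and $|dw|$ is bounded below on this part of $\sigma$. So this part is uniformly displaced from $\sigma$. Likewise, all periodic orbits in the middle lie in $\Sigma$ and have weight zero.

Suppose that $p_i\to\infty$ in the middle and $\operatorname{dist}(p_i,\psi^1_Hp_i)\to0$. Then $dw(p_i)\to0$, so by Lemma 2.1(c) we may assume $p_i\in\Sigma$. On $\Sigma$ the flow of $H$ is that of $h_a(\mu)$.

After passing to a subsequence, $\ell_\alpha(p_i)\to0$ for $\alpha$ in a simplex $I$, and the other $\ell_\gamma(p_i)$ are bounded away from zero. In particular $\xi_i|_{V_I}$ is bounded. In the chart of $I$, the time-one flow translates the torus factor $\mathbb R^d/(V_I+\mathbb Z^d)$ by $\nabla h_a(\xi_i)$. These translations must tend to zero, which contradicts $(*)$. So $H$ is admissible. The orbits in $\Sigma$ form a compact set independent of $\epsilon$.

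**Degrees on $\Sigma$.** Consider such an orbit in the stratum $I$, first as an orbit of $h_a(\mu)$. Write $h_a=F(\ell_I,p')$. The linearized flow is the direct sum of two kinds of block:

* rotations of the factors of $\mathbb C^I$ by $\lambda_\alpha=\partial F/\partial\ell_\alpha$ turns;
* the shear given by $\operatorname{Hess}_{p'}F\ge0$.

The volume form of the chart is $G$-invariant, as is $\Omega$, so this frame computes the degree.

The least degree of a nearby nondegenerate path is obtained by adding a small positive multiple of the identity to the Hessian. The shear then contributes $0$, and each rotation contributes $-2\lfloor\lambda_\alpha\rfloor$. Since $\sum\lambda_\alpha=\partial_\eta h_a=0$, the total is
$$-2\sum_I\lfloor\lambda_\alpha\rfloor=2\sum_I\bigl(\lambda_\alpha-\lfloor\lambda_\alpha\rfloor\bigr).$$
This is at least $2$ unless every $\lambda_\alpha$ is an integer. In that case $dF$ would be integral, since $\partial F/\partial p'$ is integral on a closed orbit. Condition (ii) excludes this.

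By compactness, the bound persists when we add $-\epsilon\varrho$ and a small perturbation. ∎

## 5. Three computations

We use Seidel's substitution [Se]. Let $K=\langle m,p\rangle$, with either $m=(\alpha,0)$ on $M$, or $m\in\mathbb Z^n$ on $T^*T^n$. The map $v(s,t)\mapsto\psi_K^tv(s,t)$ carries Floer data and solutions for $H-K$ to those for $H$. It preserves the grading, the torus $L$ and its framing, and on $M$ it preserves $J_0$. So it gives an isomorphism
$$\mathcal S_m:HF^*(H-K)\to HF^*(H),\qquad\chi\circ\mathcal S_m=q^{-K(L)}e^m\,\chi.\tag{2}$$

**Proposition 5.1.** *$HF^0(H)_0$ has a basis $(s_\alpha)_{\alpha\in\mathcal Q(0)}$ with $\chi_\pm(s_\alpha)=u^\alpha$. Hence $\chi_+$ and $\chi_-$ give the same isomorphism $SH^0(M)_0\cong R$.*

*Proof.* For $\alpha\in\mathcal Q(0)$, the function $H-\langle\alpha,\mu\rangle$ is bounded below. So the unit is defined in its Floer cohomology. Let $s_\alpha$ be its image under (2). The classes $s_\alpha$ are linearly independent, since their images $u^\alpha$ are. By Lemma 4.1(d), $\dim HF^0(H)_0\le|\mathcal Q(0)|$. ∎

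**Proposition 5.2.** *For $0<\pm j<a$, the map $\chi_\pm$ is an isomorphism*
$$HF^*(H)_j\longrightarrow\bigoplus_{\alpha\in\mathcal Q(j)}\Lambda\,u^\alpha z^j\otimes H^*(T^n).$$
*Hence $\chi_\pm:SH^*(M)_j\cong\mathcal T^*_j$ whenever $\pm j>0$.*

*Proof.* We treat $j>0$. The other case is symmetric.

Take $J=J_0$ on $\{1\le\varrho\le3\}$. Let $v$ be a Floer cylinder, or a half-cylinder with boundary on $L_+$, whose asymptotic orbits have weight $j$. We claim that $\varrho\circ v\ge2$. The argument is a form of the integrated maximum principle [ASe].

Let $c\in(1,2)$ be a regular value of $\varrho\circ v$. The set $Z=\{\varrho\circ v\le c\}$ is compact and lies in the interior of the domain. Along $\partial Z$, Floer's equation gives
$$*d(\varrho\circ v)=v^*d\vartheta+\epsilon\,dt.$$
The right side is a closed form on all of $Z$, so its integral over $\partial Z$ vanishes. The integral of the left side is the outward flux of $\varrho\circ v$, which is positive unless $Z$ is empty. This proves the claim.

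The same argument applies to $H^+$ on $T^*T^n$, with the same data on $E_+$. So the Floer complex in weight $j$, and the map $\chi_+$, can be computed in $T^*T^n$.

There the complex splits according to the homotopy class $m=(\alpha,j)$, $\alpha\in\mathcal Q(j)$. Each summand has $2^n$ generators, and $\chi_+$ maps its cohomology into $\Lambda e^m\otimes H^*(T^n)$. It suffices to show that this map is onto.

The function $H^+-\langle m,p\rangle$ is convex and has a critical point, so it is bounded below. Hence there is a PSS map from $H^*(T^*T^n)$ to its Floer cohomology. Compose this map with $\chi$, glue, and switch off the Hamiltonian. Only constant discs remain, so the composite is the restriction isomorphism $H^*(T^*T^n)\to H^*(L_+)$. Surjectivity now follows from (2). ∎

For the third computation we quote the following result. For a compact torus orbit $L$ in the open orbit of the toric variety, let $n_\beta$ be the virtual count of stable discs of Maslov index two and class $\beta$ through a point of $L$, with the standard spin structure.

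**Open mirror theorem** ([CCLT, Theorem 1.4]; see also [CLL]). *Only the classes $\beta_\alpha+l$ occur, where $\beta_\alpha$ is the basic disc of the facet $\alpha$ and $l$ is an effective curve class. Moreover*
$$\sum_ln_{\beta_\alpha+l}\,q^{\omega_X(l)}=\exp(-N_\alpha).$$
*Here $N_\alpha$ is the series of §1, regarded as a series in the monomials $\check q^{\,l}=\prod b_\gamma^{l_\gamma}$. These monomials are determined by the mirror map $q^{\omega_X(l)}=\check q^{\,l}\exp\bigl(\sum l_\gamma N_\gamma\bigr)$.*

The numbers $l_\gamma$ are the intersection numbers of $l$ with the toric divisors, and $\omega_X(l)=\sum l_\gamma f(\gamma)$. So the theorem says that the solution of (1) is
$$b_\alpha=q^{f(\alpha)}\sum_ln_{\beta_\alpha+l}\,q^{\omega_X(l)}.\tag{3}$$

**Proposition 5.3.** *There is a class $y\in SH^0(M)_{-1}$ with*
$$\chi_+(y)=g\,z^{-1},\qquad\chi_-(y)=c\,z^{-1}\quad\text{for some }c\in\Lambda^\times.$$

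*Proof.* Take $J=J_0$ on $\{\varrho\le-4\}\cup D$. Let $\beta(s)$ be nonincreasing, equal to $1$ for $s\le0$ and to $0$ for $s\ge1$. Consider solutions $v:\mathbb R\times S^1\to M$ for $\mathfrak H=\beta(s)H\,dt$ with two properties. They converge to an orbit at $s=-\infty$, and they extend over $s=+\infty$ to maps into $X$ meeting $D$ transversely there.

**Step 1: an a priori bound.** Put $F(s)=\int_{-\infty}^s(1-\beta)\ge0$. We claim that
$$\varrho\circ v\ge-4-F(s).\tag{4}$$
Where $\varrho<-4$, the equation gives
$$\partial_s\varrho=\partial_t\vartheta+a\beta,\qquad\partial_t\varrho=-\partial_s\vartheta.$$
So the Laplacian of $\varrho+F$ there is $(a-1)\beta'\le0$. Since $w\circ v-1$ has a simple zero at $s=+\infty$, the function $\varrho+F$ extends harmonically over that point. The set $\{\varrho+F<-4\}$ is relatively compact in the resulting plane. By the minimum principle it is empty, which proves (4).

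The same proof with $\beta=1$ and $F=0$ shows that Floer cylinders for $H$, and half-cylinders with boundary on $L_\pm$, lie in $\{\varrho\ge-4\}$.

**Step 2: the class.** Let $\bar\tau\ge0$ be a smooth form on $\mathbb C$ agreeing with $\tau$ on $\{\varrho\ge-6\}$. Put $\bar\omega=\omega_X+w^*\bar\tau$, and compute energies with $\bar\omega$. By (4), the Hamiltonian term acts only in $\{\varrho\ge-5\}$, where $\bar\omega=\omega$. So Lemma 3.1 applies in $(X,\bar\omega)$.

No sphere meets $D$, and (4) passes to limits. Hence the principal component of any limit again meets $D$ only at $s=+\infty$, and does so transversely.

The simple pole of $\Omega$ adds $2$ to the index, and the constraint $v(+\infty)\in D$ subtracts $2$. So the moduli space has dimension equal to the degree of the output orbit. The boundary of a one-dimensional moduli space consists of Floer breakings in $M$. Counting rigid solutions therefore defines a class $y\in HF^0(H)_{-1}$.

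**Step 3: its evaluations.** Consider the same problem on $[0,\infty)\times S^1$, with boundary on $L_\pm$ and $v(0,0)$ fixed. Use the cutoff $\beta(s-\rho)$, with parameter $\rho\in[-1,\infty)$. The bound (4) holds with $F(s-\rho)$. So a disc bubble would lie in $M$, and Lemma 2.2 excludes it.

The end $\rho\to\infty$ of this cobordism gives $\chi_\pm(y)$. At $\rho=-1$ there is no Hamiltonian term. Thus $\chi_\pm(y)$ counts holomorphic discs in $X$ through a point of $L_\pm$ with $v\cdot D=1$, that is, with Maslov index two. Each disc contributes $\pm q^{\int v^*\bar\omega}e^{-\partial v}$. The exponent is $-\partial v$ because the $t$-direction is opposite to the boundary orientation. The intersection with $D$ and the boundary point fix the parametrization.

Now deform the generic domain-dependent $J$ to $J_0$, keeping $J=J_0$ along the boundary and near $D$. By positivity of intersections, a disc bubble would miss $D$ and so be constant. The parametrized space of stable discs in each class is compact, and it has no boundary except at the two ends of the deformation. So our integer count equals the virtual count for $J_0$ [FOOO].

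*The torus $L_+$.* By the maximum principle for $w$, the stable $J_0$-discs lie in $\{r\le2\}$. By Lemma 2.1(b) they are exactly the stable discs of the toric variety. Our counts are therefore the numbers $n_\beta$, up to one overall orientation sign. In particular the $n_\beta$ are integers.

The class $\beta_\alpha+l$ has boundary $(-\alpha,1)$. Its $\bar\omega$-area is
$$f(\alpha)+\omega_X(l)+\eta(L_+)+\int\bar\tau.$$
By (3), $\chi_+(y)$ is a nonzero constant times $gz^{-1}$. Rescale $y$ to make the constant $1$.

*The torus $L_-$.* Here the $J_0$-discs are sections of $w$ over the disc $|w-1|\le e^{-4\pi}$. Over this disc $X$ is holomorphically a product with $G_{\mathbb C}$, and $L_-$ prescribes the absolute values of the $G_{\mathbb C}$-coordinates along the boundary.

Solving the Dirichlet problem for their logarithms shows that the sections form one free $G$-orbit and are regular. No sphere meets them. So exactly one disc passes through each point of $L_-$. Since $\phi'$ extends over the disc, its monomial is $z^{-1}$. ∎

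## 6. Proof of the theorem

**Lemma 6.1.** *There are $r_0,\dots,r_d\in R$ with*
$$r_0g+\sum_{i=1}^dr_i\,\partial_ig=1.\tag{5}$$
*In particular, $Y$ is smooth.*

*Proof.* Otherwise $g$ and all the $\partial_ig$ vanish at a point $u$ defined over a finite extension of $\Lambda$, to which we extend the valuation. Then $\sum_\alpha b_\alpha u^\alpha(\alpha,1)=0$.

Let $I$ be the set of $\alpha$ for which $b_\alpha u^\alpha$ has least valuation. Since $b_\alpha$ has valuation $f(\alpha)$, the set $I$ is a simplex of the triangulation. By unimodularity, some integral linear form takes the value $1$ on one of the vectors $(\alpha,1)$, $\alpha\in I$, and $0$ on the others. Applying it gives a vanishing sum with a unique term of least valuation. This is impossible. ∎

**Degree zero.** Identify $SH^0(M)_0$ with $R$ by Proposition 5.1. By Proposition 5.2 there is $x\in SH^0(M)_1$ with $\chi_+(x)=z$, and for $j>0$ the $R$-module $SH^0(M)_j$ is free on $x^j$. Since $\chi_-(y)=cz^{-1}$, the same proposition shows that $SH^0(M)_{-j}$ is free on $y^j$. Finally $\chi_+(xy)=g$, so $xy=g$.

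Hence $A\to SH^0(M)$ is an isomorphism in each weight. Under it, $\chi_+$ is restriction to the torus $\{x\ne0\}\subset Y$, with $z=x$. Likewise $\chi_-$ is restriction to $\{y\ne0\}$, with $z=c/y$.

**Part 2.** By Lemma 4.1(c), $HF^*(\sigma;H)_j$ lies in degree zero and has dimension $|\mathcal Q(j)|$ for $|j|<a$. By Propositions 5.1 and 5.2, $HF^0(H)_j$ has the same dimension, and one of $\chi_\pm$ is injective on it. For $|j|>a$ both groups vanish.

By Lemma 3.2, $\mathcal{CO}:HF^0(H)_j\to HF^0(\sigma;H)_j$ is injective, hence bijective. Passing to the direct limit proves Part 2.

**Part 1.** For $\nu\in SH^i(M)$, consider the iterated Gerstenhaber bracket, as in [G3]:
$$(a_1,\dots,a_i)\longmapsto\{\cdots\{\nu,a_1\},\dots,a_i\}\in A,\qquad a_1,\dots,a_i\in A.$$
Apply $\chi_\pm$. By Lemma 3.2 the result is, with the usual sign convention, the value of $\chi_\pm(\nu)$ on $da_1\wedge\dots\wedge da_i$. Since $\chi_+$ is injective on $A$, the iterated bracket is an alternating multiderivation of $A$. As $Y$ is smooth, it defines an element $\Theta(\nu)\in PV^i(Y)$.

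Evaluating on the functions $u_1,\dots,u_d$ and on $x$ or $y$ shows that
$$\Theta(\nu)|_{x\ne0}=\chi_+(\nu),\qquad\Theta(\nu)|_{y\ne0}=\chi_-(\nu).$$
Restriction of polyvector fields to either torus is injective. The first equality and Lemma 3.2 therefore show that $\Theta:SH^*(M)\to PV^*(Y)$ is a weight-preserving BV homomorphism.

For $\pm j>0$, the composite
$$SH^*(M)_j\xrightarrow{\ \Theta\ }PV^*(Y)_j\hookrightarrow\mathcal T^*_j$$
is the isomorphism $\chi_\pm$ of Proposition 5.2. So $\Theta$ is bijective in every nonzero weight.

It remains to treat weight zero. With $r_i$ as in (5), Proposition 5.2 gives a class $V\in SH^1(M)_1$ with $\chi_+(V)=z\sum_{i=1}^d r_i\partial_i$. Since $\chi_+(y)=g/z$, we get
$$\{V,y\}=\sum_{i=1}^d r_i\partial_ig=1-r_0xy\quad\text{in }A.$$
The operator $\{V,\cdot\}$ is a derivation, so for every $\nu$
$$\boxed{\ \nu=r_0x\cdot(y\nu)+\{V,y\nu\}-y\cdot\{V,\nu\}.\ }\tag{6}$$
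The same identity holds in $PV^*(Y)$, with $\Theta(V)$ in place of $V$.

If $\nu$ has weight zero, then $y\nu$ has weight $-1$ and $\{V,\nu\}$ has weight $1$. If moreover $\Theta(\nu)=0$, both of these classes vanish, because $\Theta$ is injective in nonzero weights. Then $\nu=0$ by (6).

Conversely, let $\nu\in PV^*(Y)_0$. Then $y\nu$ and $\{\Theta(V),\nu\}$ lie in the image of $\Theta$. By (6), so does $\nu$. Hence $\Theta$ is an isomorphism. ∎

## 7. Other tame fibrations in dimension six

For $n=3$, [G1] allows many tame semi-toric fibrations with the same tropical curve. We transfer the computation to them using three quoted facts. None of these was used above.

* **(F1)** Complete semi-toric SYZ fibrations with the same tropical curve have equivariantly symplectomorphic total spaces [G1, Theorem 3.16].
* **(F2)** The two ends of a tame fibration have the form $\{\pm\eta\ge F_\pm(\xi)\}\times T^n$, with $F_\pm$ Lipschitz. Wrapping is by Hamiltonians of linear growth in these action coordinates, and of linear growth in $\xi$ between the ends [G1, Theorem 3.19 and Lemma 5.3].
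* **(F3)** The ring $SH^*$ depends only on the symplectic manifold and the growth class of the Hamiltonians. It does not depend on the geometrically bounded almost complex structure [G2, Theorems 1.1 and 1.3; G1, Remark B.1].

In [G2] the product is written out only for contractible orbits, a restriction stated there to be for brevity. As in [G1, §4.8], I use (F3) for all orbits.

**Corollary 7.1.** *Let $(M',\mathcal L)$ be a tame simple semi-toric SYZ fibration of dimension six whose tropical curve is the one defined by $(P,f)$. Then $SH^*(M';\mathcal L)\cong PV^*(Y)$ as algebras graded by degree and weight. In particular, in [G1, Theorem 1.8] one can take $1+c_\alpha=\exp(-N_\alpha(b))$.*

*Proof.* The map $(\mu,\varrho)$ is a complete semi-toric SYZ fibration. Indeed, its singular fibres are those of the Gross fibration. Along a one-dimensional orbit, its transverse quadratic parts are multiples of $|\zeta_1|^2-|\zeta_2|^2$ and $\operatorname{Re}\zeta_1\zeta_2$, which form a nondegenerate pair.

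So (F1) gives an equivariant symplectomorphism $\Psi_0:M\to M'$, and we normalize the moment maps to agree. By (F2) and (F3), it suffices to replace $\Psi_0$ by one that is affine on ends $\{\pm\eta\ge F(\xi)\}$, with $F$ of linear growth.

Consider the image of the boundary of an end of $M$, together with a hypersurface $\eta=\pm F_1(\xi)$ far out in the corresponding end of $M'$. They bound a principal $G$-bundle over a bundle of annuli over $\mathbb R^2$. This region is a product collar. Also, every equivariant orientation-preserving diffeomorphism of $\mathbb R^2\times T^3$ over $\mathbb R^2$ is isotopic, through such maps, to $(\phi,\theta)\mapsto(\phi+m\theta,\theta)$ for some $m\in\mathbb Z^2$.

Reparametrizing the collars therefore gives an equivariant, $\mu$-preserving diffeomorphism $\Psi$ with two properties. It equals $\Psi_0$ near $\Sigma$. On ends of the required form it is
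$$(\xi,\eta,\phi,\theta)\mapsto(\xi,\ \eta-\langle m_\pm,\xi\rangle+c_\pm,\ \phi+m_\pm\theta,\ \theta),$$
where the constants $c_\pm$ can be chosen freely.

The form $\varpi=\Psi^*\omega'-\omega$ is $G$-basic, and it vanishes near $\Sigma$ and on the ends. So it descends to a closed form on $\mathbb R^2\times(\mathbb C\setminus\{1\})$. Choose $c_+$ so that its integral over the second factor is zero. Then $\varpi$ has a basic primitive vanishing on slightly smaller ends.

The forms $\omega+s\varpi$, $0\le s\le1$, are symplectic. They have the same moment map, and their reduced forms are convex combinations of area forms of the same orientation. The Moser vector field preserves $\mu$ and is supported in a set on which $\mu$ is proper, so it is complete. Its flow corrects $\Psi$ to the required symplectomorphism. ∎
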